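\documentclass[envcountsame,envcountsect,runningheads]{llncs}
\usepackage{amsmath,amssymb,enumerate,xcolor}

\spnewtheorem{assumptions}[theorem]{Assumptions}{\bfseries}{}
\spnewtheorem{notation}[theorem]{Notation}{\bfseries}{}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lang}{\mathsf{Lang}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\LV}{\mathsf{LV}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\Clo}{\mathsf{Clo}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\maj}{\mathsf{maj}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\JSL}{\mathsf{JSL}}
\newcommand{\Vect}{\mathsf{Vect}\,\mathbb{Z}_2}
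\newcommand{\du}{^{\partial}}
\newcommand{\seq}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\graybox}[1]{\par\medskip\noindent
\fcolorbox{lightgray}{lightgray}{\parbox{0.97\textwidth}{#1}}\par\medskip}

\begin{document}
\title{The Local Eilenberg Theorem and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Ad\'amek, Milius, Myers and Urbat proved a local Eilenberg theorem for predual varieties $\CC$ and $\DD$ under three hypotheses: $\DD$ is monoidal closed, its epimorphisms are surjective, and there are two output values. We determine the exact range of this theorem. With two outputs the hypothesis on epimorphisms is redundant and closedness is necessary: there are twelve predual pairs, and the theorem holds for precisely eight of them. With arbitrary outputs, a correspondence natural in the alphabet exists if and only if $\DD$ is closed and has surjective epimorphisms. The latter condition is no longer redundant, as we show by constructing a closed self-predual variety with three outputs for which the two lattices are not isomorphic.
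\end{abstract}

\section{Introduction}

Eilenberg's theorem \cite{eil76} matches varieties of regular languages with pseudovarieties of finite monoids. Its local version, due to Gehrke, Grigorieff and Pin \cite{ggp08}, does the same over one fixed alphabet $\Sigma$. If the boolean operations are replaced by fewer operations on languages, monoids have to be replaced by richer structures, such as ordered monoids \cite{pin95}, idempotent semirings \cite{polak01} or algebras over a field \cite{reut80}.

Ad\'amek, Milius, Myers and Urbat \cite{ammu14} explained this pattern by duality. Let $\CC$ be a locally finite variety of algebras and $\DD$ a locally finite variety of possibly ordered algebras. Suppose that they are \emph{predual}, which means that their categories of finite algebras are dually equivalent. Languages take their values in the \emph{output algebra} $O$, the dual of the free algebra of $\DD$ on one generator. The General Local Eilenberg Theorem of \cite{ammu14} provides a lattice isomorphism
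\begin{equation}\label{eq:main}
\text{local varieties of languages in $\CC$}\ \cong\ \text{local pseudovarieties of $\DD$-monoids}
\end{equation}
under three further hypotheses:
\begin{enumerate}[(H1)]
\item $\DD$ is monoidal closed for the tensor product, or \emph{closed} for short;
\item epimorphisms in $\DD$ are surjective;
\item $O$ has two elements.
\end{enumerate}
Later work removed (H3) but kept (H1) and (H2) \cite{ammu15,uacm17}. We ask which of the hypotheses are really needed. For ordinary languages, that is, for two outputs, the answer is the following strengthening of the theorem of \cite{ammu14}.

\graybox{\textbf{Theorem A.} Let $\CC$ and $\DD$ be predual with $|O|=2$, and let $\Sigma\neq\emptyset$. A lattice isomorphism \eqref{eq:main} exists if and only if $\DD$ is closed. Up to the evident symmetries there are twelve such predual pairs, and $\DD$ is closed in eight of them.}

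One would like to drop (H2) and (H3) at the same time. This is impossible, and it fails at the first opportunity.

\graybox{\textbf{Theorem B.} There is a closed, self-predual, locally finite variety with $|O|=3$ such that the lattices in \eqref{eq:main} are not isomorphic for any alphabet with at least two letters.}

Our main result says that, for any number of outputs, (H1) and (H2) are exactly what the correspondence requires.

\graybox{\textbf{Theorem C.} Let $\CC$ and $\DD$ be predual with $|O|\geq 2$. The following are equivalent:
\begin{enumerate}[(1)]
\item $\DD$ is closed and its epimorphisms are surjective.
\item Recognition of languages gives an isomorphism \eqref{eq:main} for every alphabet.
\item It does so for one alphabet with at least two letters.
\item There is some family of bijections \eqref{eq:main} that is natural in the alphabet.
\end{enumerate}}

The sufficiency of (1) is known, and we include a short proof for completeness. Its necessity is new, and the hard part concerns epimorphisms. If the domain of an epimorphism has a one-element subalgebra, we encode the epimorphism by a finite local variety. For the other domains we analyse a smallest algebra without one-element subalgebras. A counting argument then shows that such a subalgebra can be freely adjoined without losing information.

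\paragraph{Related work.}
The closest results are the theorem of \cite{ammu14} and its non-local version \cite{ammu15,ammu19}. Five of our eight closed pairs are the running examples of \cite{ammu15}. The dualities in our list are classical \cite{cd98}; what we add is that the list is complete. Surjectivity of epimorphisms is also assumed in the duality theory of syntactic monoids \cite{amu15} and in the variety theorem for monads of Urbat, Ad\'amek, Chen and Milius \cite{uacm17}. Theorem B shows that it does not follow from preduality and closedness.

Salamanca \cite{sal17} works with an abstract factorization system and defines varieties of languages as duals of equational theories. Our question is different: we keep the closure properties of languages fixed and ask whether $\DD$-monoids account for all classes that have them. Birkmann, Milius and Urbat \cite{bmu21} treat classes without boolean operations by means of lattice bimodules. Theorem A shows that $\DD$-monoids in a predual variety cannot serve this purpose.

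From universal algebra we use theorems of Post \cite{post41} and P\'alfy \cite{palfy84}. The trichotomy for simple idempotent algebras in Lemma~\ref{lem:tri} is known, see Kearnes \cite{kearnes96}.

\section{Predual Varieties}

We begin by making the duality concrete. The material of this section is standard, cf.\ \cite{pt91,cd98,ammu15}.

\begin{assumptions}
Throughout, $\CC$ is a locally finite variety of algebras, and $\DD$ is a locally finite variety of algebras or of ordered algebras. Their full subcategories of finite algebras are related by an equivalence $(-)\du\colon\DD_f^{op}\to\CC_f$. Signatures are finitary, and the empty algebra is admitted when there are no constants. Subalgebras carry the induced order, and $\leq$ means equality in the unordered case. Alphabets are finite.
\end{assumptions}

\begin{notation}
Let $\Phi X\in\CC$ and $\Psi X\in\DD$ be the free algebras on a set $X$. Choose $O\in\DD_f$ with $O\du\cong\Phi1$. The natural bijections
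\[|A\du|\cong\CC(\Phi1,A\du)\cong\DD(A,O)\]
allow us to identify $A\du$ with $\DD(A,O)$, and $f\du$ with precomposition by $f$. Taking $A=\Psi1$ makes the set $O$ an algebra of $\CC$ as well. We assume $|O|\geq2$. By Lemma~\ref{lem:dual}(b) below, this excludes only varieties whose algebras have at most one element.
\end{notation}

\begin{defn}
A subalgebra $A\seq B$ in $\DD_f$ is \emph{epic} if its inclusion is an epimorphism, and \emph{regular} if its inclusion is an equalizer in $\DD_f$. An element $z$ of an algebra is \emph{idempotent} if $\{z\}$ is a subalgebra.
\end{defn}

By local finiteness, a morphism of $\DD_f$ is epic in $\DD_f$ iff it is epic in $\DD$.

\begin{lemma}\label{lem:dual}
Let $A$ and $B$ be finite algebras of $\DD$.
\begin{enumerate}[(a)]
\item $A\du$ is a $\CC$-subalgebra of $O^{|A|}$, and the $\CC$-morphisms $A\du\to O$ are precisely the evaluation maps $\ev_a$ for $a\in A$.
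\item Every finite algebra of $\CC$ or $\DD$ embeds into a finite power of $O$. In particular, it has a morphism into $O$ if it has at least two elements.
\item For all $n\geq0$, the $n$-ary term operations of $O$ in either variety are precisely the morphisms $O^n\to O$ of the other variety.
\item Every subalgebra $A\seq B$ is epic in some regular subalgebra of $B$. If $A$ is regular, then every morphism $A\to O$ extends to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\ev_a$ is the dual of the morphism $\Psi1\to A$ that selects $a$, and $(-)\du$ is full.

(b) For $\CC$ this follows from (a). For $\DD$, present $A\du$ as a coequalizer of morphisms $\Phi m\rightrightarrows\Phi n$. Then $A$ is an equalizer of morphisms $O^n\rightrightarrows O^m$.

(c) Part (a) with $A=\Psi n$ describes the $\CC$-morphisms $O^n\to O$. On the other hand, $(O^n)\du$ is the coproduct of $n$ copies of $\Phi1$, so it is generated by the projections under the pointwise operations of $\CC$.

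(d) Factorize the restriction map $B\du\to A\du$ as a surjection followed by an injection, and dualize. If $A$ is regular, the restriction map is a coequalizer and hence surjective.\qed
\end{proof}

\begin{lemma}\label{lem:finite}
Suppose that no finite algebra of $\DD$ has a proper epic subalgebra. Then all subalgebras of finite algebras are regular, and all epimorphisms of $\DD$ are surjective.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:dual}(d). Let $A\seq B$ be arbitrary algebras and $b\in B\setminus A$. For a finite subalgebra $B_0\ni b$ of $B$, consider the pairs of morphisms $B_0\to O$ that agree on $A\cap B_0$ and differ at $b$. They form a finite set, which is nonempty because $A\cap B_0$ is regular in $B_0$. Under restriction these sets form a codirected system, so their limit is nonempty. An element of the limit is a pair of morphisms $B\to O$ that agree on $A$ and differ at $b$.\qed
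\end{proof}

\begin{rem}\label{rem:closed}
$\DD$ is closed iff each hom-set $\DD(A,B)$ is a subalgebra $[A,B]$ of $B^{|A|}$. Equivalently, every term operation is a morphism, that is, any two term operations commute; see \cite{ammu14,ammu15}. Here nullary operations are included. By Lemma~\ref{lem:dual}(b) both varieties are generated by $O$, so it suffices to test commutation in $O$.
\end{rem}

\begin{rem}\label{rem:post}
We use two classical results.
\begin{enumerate}[(a)]
\item (Post \cite{post41}) If a clone on $\{0,1\}$ contains an operation that depends on more than one variable, then it contains $\wedge$, $\vee$, the majority operation $\maj$, or the minority operation $x+y+z$.
\item (P\'alfy \cite{palfy84}) Let $Q$ be a finite algebra with at least three elements whose unary polynomial operations are constant or bijective. If some polynomial operation depends on more than one variable, then $Q$ has the same polynomial operations as some vector space on the set $Q$.
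\end{enumerate}
No two distinct operations in (a) commute, and $\maj$ does not commute with itself. Indeed, let $x=110$, $y=101$ and $z=000$. On these triples $\maj$ takes the values $1,1,0$. It takes the value $0$ on $x\wedge y=\maj(x,y,z)=100$ and the value $1$ on $x+y+z=011$. The minority operation vanishes on $x$ and $y$ but not on $x\wedge y$. The cases involving $\vee$ are symmetric, and $(0\vee1)\wedge(1\vee0)\neq(0\wedge1)\vee(1\wedge0)$.
\end{rem}

\section{Recognition by $\DD$-Monoids}

Next we recall the two lattices in \eqref{eq:main} and the map between them. Neither requires (H1)--(H3).

\begin{defn}
A \emph{regular language} is a map $L\colon\Sigma^*\to O$ whose fibres are regular in the usual sense. These maps form a $\CC$-subalgebra $\Reg_\Sigma$ of $O^{\Sigma^*}$. The \emph{derivatives} of $L$ are the languages $w\mapsto L(uwv)$ for $u,v\in\Sigma^*$. A \emph{local variety} is a subalgebra of $\Reg_\Sigma$ closed under derivatives. We write $\LV_\Sigma$ for the lattice of local varieties.
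\end{defn}

Finitely many regular languages factorize through a common finite quotient monoid of $\Sigma^*$, so they generate a finite local variety. Hence every local variety is a directed union of finite ones.

\begin{defn}\label{def:mon}
A \emph{$\DD$-monoid} is an algebra $M\in\DD$ with a monoid structure whose left and right translations are $\DD$-morphisms. A \emph{$\Sigma$-generated $\DD$-monoid} $(M,h)$ is a $\DD$-monoid with a monoid morphism $h\colon\Sigma^*\to M$ whose image generates the algebra $M$.

Put $(M,h)\leq(M',h')$ if $h=k\cdot h'$ for some morphism $k$ of $\DD$-monoids. Up to isomorphism, the finite $\Sigma$-generated $\DD$-monoids form a join-semilattice, whose joins are the subdirect products. Its (nonempty) ideals are the \emph{local pseudovarieties}. They form a lattice $\LP_\Sigma$.
\end{defn}

For closed $\DD$, these pairs $(M,h)$ amount to surjective morphisms from the free $\DD$-monoid $\Psi\Sigma^*$. In \cite{ammu14} the definition is phrased with epimorphisms, which is the same under (H2). We return to this difference in Remark~\ref{rem:epi}.

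\begin{notation}
For finite $(M,h)$ and $P\in\LP_\Sigma$ put
\[\Lang(M,h)=\{p\cdot h: p\in M\du\},\qquad \LL_\Sigma(P)=\bigcup_{(M,h)\in P}\Lang(M,h).\]
The first set is a finite local variety, isomorphic to $M\du$ via $p\mapsto p\cdot h$. The second is a directed union of these. We call $\LL_\Sigma\colon\LP_\Sigma\to\LV_\Sigma$ the \emph{recognition map}.
\end{notation}

\begin{lemma}\label{lem:embed}
The recognition map is an order-embedding. It is an isomorphism iff every finite local variety is of the form $\Lang(M,h)$.
\end{lemma}

\begin{proof}
Suppose that $\Lang(M,h)\seq\Lang(M',h')$. Extend $h$ and $h'$ to surjective $\DD$-morphisms $\bar h$ and $\bar h'$ on $\Psi\Sigma^*$. If $\bar h'(x)\leq\bar h'(y)$, then $p\bar h(x)\leq p\bar h(y)$ for all $p\in M\du$, so $\bar h(x)\leq\bar h(y)$ by Lemma~\ref{lem:dual}(b). Thus $h=k\cdot h'$ for a $\DD$-morphism $k$. The equation $k(xy)=k(x)k(y)$ holds on $h'[\Sigma^*]$, and both sides are morphisms in each variable, so it holds on $M'$. Hence $(M,h)\leq(M',h')$.

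A finite subset of $\LL_\Sigma(P)$ lies in $\Lang(M',h')$ for a single member of $P$. It follows that $\LL_\Sigma$ is an order-embedding, and that every finite local variety in its image has the stated form. Conversely, suppose that all finite local varieties have this form. Then for any $V\in\LV_\Sigma$ the set $\{(M,h):\Lang(M,h)\seq V\}$ is an ideal that is mapped to $V$.\qed
\end{proof}

\begin{proposition}[\cite{ammu14,ammu15,uacm17}]\label{prop:suff}
If $\DD$ is closed and its epimorphisms are surjective, then $\LL_\Sigma$ is an isomorphism for every $\Sigma$.
\end{proposition}

\begin{proof}
Let $V$ be a finite local variety and choose an isomorphism $M\du\cong V$. By Lemma~\ref{lem:dual}(a), evaluation at a word $w$ corresponds to $\ev_{h(w)}$ for some $h(w)\in M$. So the isomorphism is $p\mapsto p\cdot h$. Its injectivity shows that $h[\Sigma^*]$ generates an epic subalgebra of $M$, which must be $M$ itself.

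Derivatives are $\CC$-endomorphisms of $V$. They dualize to endomorphisms $l_u,r_v$ of $M$ with $l_uh(w)=h(uw)$ and $r_vh(w)=h(wv)$. Let $E\seq[M,M]$ be the subalgebra generated by all $l_u$. Since composition is a morphism in each variable, $E$ is a $\DD$-monoid whose members commute with all $r_v$.

Evaluation at $h(\eps)$ is a surjective morphism $E\to M$. It reflects the order: if $\varphi h(\eps)\leq\psi h(\eps)$, then applying $r_w$ gives $\varphi h(w)\leq\psi h(w)$ for all $w$, so $\varphi\leq\psi$. Transport the monoid structure along this isomorphism. Then $h$ becomes the monoid morphism $w\mapsto l_w$, and $V=\Lang(M,h)$.\qed
\end{proof}

\section{The Converse of the Local Eilenberg Theorem}

In this section we prove Theorem C. Section~\ref{sec:encode} derives two properties of $\DD$ from the correspondence. Section~\ref{sec:noidem} shows, without reference to languages, that they imply (H2).

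\subsection{Two Consequences of Recognition}\label{sec:encode}

\begin{proposition}\label{prop:closed}
If $\LL_\Sigma$ is surjective for some $\Sigma\neq\emptyset$, then $\DD$ is closed.
\end{proposition}

\begin{proof}
Let $s$ and $t$ be terms of arities $m,n\geq0$, and let $o_{ij}\in O$ for $0\leq i<m$ and $0\leq j<n$. Choose $a\in\Sigma$ and a regular language $L$ with $L(a^{ni+j})=o_{ij}$. By assumption $L=p\cdot h$ for some finite $(M,h)$ and $p\in M\du$. Put $x_i=h(a^{ni})$ and $y_j=h(a^j)$. Expanding the product of $s((x_i)_i)$ and $t((y_j)_j)$ in the two possible orders gives
\[s\bigl((t((x_iy_j)_j))_i\bigr)=t\bigl((s((x_iy_j)_i))_j\bigr).\]
Applying $p$ shows that $s$ and $t$ commute on $(o_{ij})$. Now use Remark~\ref{rem:closed}.\qed
\end{proof}

\begin{proposition}\label{prop:pointed}
If $\LL_\Sigma$ is surjective for some $\Sigma$ with $|\Sigma|\geq2$, then
\begin{equation}\tag{$\dagger$}
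\text{no proper epic subalgebra in $\DD_f$ contains an idempotent element.}
\end{equation}
\end{proposition}

\begin{proof}
Let $A\seq B$ be epic in $\DD_f$ and let $z\in A$ be idempotent. Choose $\ell$ with $|\Sigma|^\ell\geq|A|$, and a map $\kappa\colon\Sigma^*\to A$ that sends $\Sigma^\ell$ onto $A$ and all other words to $z$. Put
\[V=\{L\colon\Sigma^*\to O\ :\ L\text{ agrees with }f\cdot\kappa\text{ on }\Sigma^{\geq\ell}\text{ for some }f\in B\du\}.\]
This is a finite subalgebra of $\Reg_\Sigma$. If $L\in V$ is witnessed by $f$ and $uv\neq\eps$, then $L(uwv)=f(z)$ for all $w\in\Sigma^{\geq\ell}$. The constant map $B\to O$ with value $f(z)$ is a morphism, because $z$ is idempotent. So $V$ is closed under derivatives, and Lemma~\ref{lem:embed} gives $V=\Lang(M,h)\cong M\du$.

Since $A$ is epic, each $L\in V$ has exactly one witness. The map sending $L$ to its witness is a $\CC$-morphism, left inverse to the morphism $B\du\to V$ given by $f\mapsto f\cdot\kappa$. The latter therefore dualizes to a split epimorphism $k\colon M\to B$, with $f\cdot k\cdot h=f\cdot\kappa$ for all $f\in B\du$. Hence $k\cdot h=\kappa$. Consequently $B=k[M]$ is generated by $\kappa[\Sigma^*]=A$, so $A=B$.\qed
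\end{proof}

\subsection{Algebras without Idempotent Elements}\label{sec:noidem}

The preceding construction needs an idempotent element to absorb the long words, and such an element need not exist; think of sets with a group action. We now deal with this case. Recall that an operation $t$ is \emph{idempotent} if $t(x,\dots,x)=x$, and that $m$ is a \emph{Mal'cev operation} if $m(x,y,y)=m(y,y,x)=x$.

\begin{lemma}\label{lem:tri}
Let $Q$ be a finite simple unordered algebra with $|Q|\geq2$ whose term operations are idempotent and commute. Then all term operations are projections, or one of them is a semilattice operation, or one of them is a Mal'cev operation.
\end{lemma}

\begin{proof}
For $|Q|=2$ use Remark~\ref{rem:post}(a) and the fact that $\maj$ does not commute with itself. Let $|Q|\geq3$. Unary polynomial operations are endomorphisms, hence constant or bijective. If some term operation is not a projection, Remark~\ref{rem:post}(b) provides a vector space structure. Write $x-y+z=t(x,y,z,c_1,\dots,c_r)$ with a term $t$ and $c_i\in Q$. Then
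\[t(x,y,z,w_1,\dots,w_r)=x-y+z+\textstyle\sum_i\lambda_iw_i+c\]
for scalars $\lambda_i$ and a vector $c$. Idempotence gives $c=0$ and $\sum_i\lambda_i=0$. So $t(x,y,z,x,\dots,x)$ is a Mal'cev operation.\qed
\end{proof}

By a \emph{projection algebra} we mean a discretely ordered algebra all of whose term operations are projections.

\begin{proposition}\label{prop:dich}
Let $\DD$ be closed. If some nonempty finite algebra of $\DD$ has no idempotent element, then $\DD$ contains a two-element projection algebra.
\end{proposition}

\begin{proof}
Let $S$ be such an algebra of least cardinality. Then $|S|\geq2$, and $S$ has no proper nonempty subalgebra. There are no constants, since in a closed variety a constant is an idempotent element.

The unary term operations of $S$ are commuting endomorphisms. Their images are subalgebras, so they form an abelian group $G$ of automorphisms. Every element generates $S$, so $G$ acts transitively, and hence regularly. In particular the finite poset $S$ is discrete. Therefore all quotients of $S$ and $S^2$ by congruences, ordered discretely, belong to $\DD$. A proper quotient of $S$ has an idempotent element, whose preimage must be all of $S$. Thus $S$ is simple.

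Let $S_0$ be the set $S$ equipped with the idempotent term operations of $S$. Every term operation of $S$ has the form $g\cdot t$ with $g\in G$ and $t$ idempotent. Choose a quotient $q\colon S_0\to Q$ that is simple and has at least two elements. The intersection of the kernels of the morphisms $q\cdot g$, for $g\in G$, is a $G$-invariant congruence of $S_0$. It is therefore a congruence of $S$, and so it is the equality relation. Hence $S_0$ embeds into a power of $Q$ and satisfies all identities of $Q$. Lemma~\ref{lem:tri} leaves three cases.

\smallskip\noindent\emph{Case 1: all operations of $S_0$ are projections.}
Every term operation of $S$ then has the form $(x_1,\dots,x_n)\mapsto gx_i$. The orbits of the diagonal action of $G$ on $S^2$ form a congruence, and the quotient is a projection algebra with $|S|$ elements. Any two of its elements form the required subalgebra.

\smallskip\noindent\emph{Case 2: $S$ has a semilattice term operation.}
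Its absorbing element is fixed by $G$, contrary to transitivity.

\smallskip\noindent\emph{Case 3: $S$ has a Mal'cev term operation $m$.}
Since $m$ commutes with itself, $m(x,y,z)=x-y+z$ for an abelian group structure on $S$. Take $g\neq1$ in $G$. The map $x\mapsto gx-x$ omits $0$, so it is not injective. Its kernel $\{(x,x'):gx'=m(gx,x,x')\}$ is an equalizer of morphisms, and hence a congruence. By simplicity $gx=x+c$ for some $c\neq0$.

Consider the disjoint subalgebras $\Delta=\{(x,x):x\in S\}$ and $\Delta'=\{(x,gx):x\in S\}$ of $S^2$. We have
\[(x,gx)=m((x,x),(0,0),(0,c)),\qquad(x,x)=m((x,gx),(0,c),(0,0)).\]
So a morphism $S^2\to O$ is constant on $\Delta$ iff it is constant on $\Delta'$. Some morphism is not constant on $\Delta$, by Lemma~\ref{lem:dual}(b). Some morphism is constant on $\Delta$: the equation $y'=m(y,x,x')$ defines a congruence between pairs $(x,y)$ and $(x',y')$ that has $|S|$ classes, one of which is $\Delta$, and the quotient has a morphism into $O$.

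Let $\theta$ be the join of the two $\CC$-congruences ``agree on $\Delta$'' and ``agree on $\Delta'$'' of $(S^2)\du$. Being constant on $\Delta$ is invariant under $\theta$, so $\theta$ has at least two classes. The quotient belongs to the variety $\CC$ and thus has a morphism into $O$. By Lemma~\ref{lem:dual}(a), there is $(x,y)\in S^2$ such that $\theta$-related morphisms agree at $(x,y)$. For every $p\in S\du$, the morphism $p\pi_2$ agrees with $p\pi_1$ on $\Delta$ and with $pg\pi_1$ on $\Delta'$. It follows that $x=y=gx$, a contradiction.\qed
\end{proof}

\begin{corollary}\label{cor:idem}
If $\DD$ is closed, then the $\DD$-algebra $O$ has an idempotent element. If moreover $\DD$ has no constants, then $O$ has at least two.
\end{corollary}

\begin{proof}
If $O$ had no idempotent element, $\DD$ would contain a two-element projection algebra. The image of a morphism from it into $O$ consists of idempotent elements, a contradiction. The idempotent elements of $O$ form the $\CC$-subalgebra $1\du\seq O$, where $1$ is the one-element algebra. If this subalgebra is a singleton, its element is a nullary term operation of $\DD$ by Lemma~\ref{lem:dual}(c).\qed
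\end{proof}

\begin{lemma}\label{lem:simple}
Let $\DD$ be closed, and let $e$ be a unary $\DD$-term operation of $O$ whose image $W$ has least cardinality. Then $W$ is a simple $\CC$-subalgebra of $O$ containing all idempotent elements of the $\DD$-algebra $O$.
\end{lemma}

\begin{proof}
The map $e$ is a $\CC$-endomorphism and fixes the idempotent elements, so only simplicity needs proof. For every unary $\DD$-term operation $u$ we have $u[W]=e[u[O]]\seq W$. By minimality $u$ permutes $W$; this applies in particular to $e$.

Let $\pi\colon W\to W'$ be a quotient in $\CC$ with $|W'|\geq2$, and choose a morphism $\varphi\colon W'\to O$. By Lemma~\ref{lem:dual}(c), $\varphi\cdot\pi\cdot e$ is a unary $\DD$-term operation, so it is injective on $W$. Hence $\pi$ is injective.\qed
\end{proof}

The next lemma is the key step. It transfers information about a term from a projection algebra to $O$.

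\begin{lemma}\label{lem:count}
Suppose that $\DD$ is closed, satisfies $(\dagger)$ and contains a two-element projection algebra $2=\{0,1\}$. Let $t(x_1,\dots,x_k,w)$ be a term that acts on $2$ as the projection onto some $x_i$. Then
\[t(y,w)=t(y,w')\qquad\text{for all }y\in O^k\text{ and }w,w'\in W.\]
\end{lemma}

\begin{proof}
Let $T=O^{|O|}$ in $\DD$, and let $v_0\in T$ be a tuple listing all elements of $O$. Put
\[R=\{(\varrho(v_0,0),\varrho(v_0,1)):\varrho\in(T\times2)\du\}.\]
This is a $\CC$-subalgebra of $O^2$. It is reflexive, by the projections of $T$, and symmetric, by the swap of $2$. Since $2$ has an injective morphism into $O$, it contains a pair of distinct idempotent elements. The transitive closure of $R\cap W^2$ is thus a congruence of $W$ other than equality. By Lemma~\ref{lem:simple} it is $W^2$. It therefore suffices to derive a contradiction from
\begin{equation}\label{eq:differ}
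t(y_0,\varrho(v_0,0))\neq t(y_0,\varrho(v_0,1)),
\end{equation}
where $y_0\in O^k$ and $\varrho\in(T\times2)\du$.

For $n\geq1$ let $N$ be an $n$-element subalgebra of a power of $2$. Every term acts on $N$ as the same projection as on $2$, so every map $N\times N\to2$ is a morphism. Form the coproduct
\[X=(O\times N)+(T\times N)\]
in $\DD$, with injections $\iota$ and $\iota'$. It is generated by $(|O|+|T|)n$ elements. So it is finite, and
\begin{equation}\label{eq:upper}
|X\du|\leq|O|^{(|O|+|T|)n}.
\end{equation}
Define maps on $O^k\times T\times N\times N$, with values in $X$ and $O$ respectively, by
\begin{align*}
\tau(y,v,i,j)&=t(\iota(y_1,i),\dots,\iota(y_k,i),\iota'(v,j)),\\
F_\mu(y,v,i,j)&=t(y,\varrho(v,\mu(i,j)))\qquad\text{for each map }\mu\colon N\times N\to2.
\end{align*}
They are morphisms because $\DD$ is closed. By \eqref{eq:differ}, the $2^{n^2}$ morphisms $F_\mu$ are pairwise distinct.

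We claim that each $F_\mu$ factorizes through the image $I\seq X$ of $\tau$. Suppose that $\tau(y,v,i,j)\leq\tau(y',v',i',j')$. First apply a morphism $X\to N$ that is the projection on $O\times N$ and is constant on $T\times N$. By the assumption on $t$ we get $i\leq i'$, so $i=i'$. Next apply the morphism $X\to O$ that is the projection on $O\times N$ and sends $\iota'(v'',j'')$ to $\varrho(v'',\mu(i,j''))$. This gives $F_\mu(y,v,i,j)\leq F_\mu(y',v',i',j')$, which proves the claim.

By Corollary~\ref{cor:idem} the domain of $\tau$ has an idempotent element, and hence so does $I$. By $(\dagger)$ and Lemma~\ref{lem:dual}(d), $I$ is regular in $X$, and all morphisms $I\to O$ extend to $X$. Thus $|X\du|\geq2^{n^2}$, which contradicts \eqref{eq:upper} for large $n$.\qed
\end{proof}

\begin{proposition}\label{prop:es}
If $\DD$ is closed and satisfies $(\dagger)$, then its epimorphisms are surjective.
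\end{proposition}

\begin{proof}
By Lemma~\ref{lem:finite} it suffices to show $A=B$ for every epic subalgebra $A\seq B$ in $\DD_f$.

If $A$ is empty, then $\DD$ has no constants, so $O$ has two idempotent elements. The corresponding constant morphisms $B\to O$ agree on $A$ and are therefore equal. So $B$ is empty. If $A$ has an idempotent element, then $(\dagger)$ applies.

In the remaining case, $A=\{a_1,\dots,a_k\}$ with $k\geq1$, and $\DD$ contains a two-element projection algebra $2$ by Proposition~\ref{prop:dich}. Form the coproduct $B+1$, with injection $\iota\colon B\to B+1$, and let $*$ be the idempotent element given by the second summand. The subalgebra generated by $\iota[A]\cup\{*\}$ is epic, so it equals $B+1$ by $(\dagger)$. Given $b\in B$, we can thus write
\begin{equation}\label{eq:b}
\iota(b)=t(\iota(a_1),\dots,\iota(a_k),*).
\end{equation}
Mapping $B$ to $0$ and $*$ to $1$ shows $t(0,\dots,0,1)=0$ in $2$. So Lemma~\ref{lem:count} applies to $t$.

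Let $z\in O$ be idempotent and $f\in B\du$. Apply to \eqref{eq:b} the morphism that is $f$ on $B$ and sends $*$ to $z$. Since $z$ and $e(fa_1)$ both lie in $W$, we obtain
\[f(b)=t(fa_1,\dots,fa_k,z)=t(fa_1,\dots,fa_k,e(fa_1))=f\bigl(t(a_1,\dots,a_k,e(a_1))\bigr).\]
As $f$ was arbitrary, $b=t(a_1,\dots,a_k,e(a_1))\in A$.\qed
\end{proof}

\subsection{The Main Theorem}

It remains to show that no other natural bijection can succeed where the recognition map fails.

\begin{defn}
Let $g\colon\Gamma^*\to\Sigma^*$ be a monoid morphism. For $V\in\LV_\Sigma$ put $g^{-1}V=\{L\cdot g:L\in V\}\in\LV_\Gamma$. For $P\in\LP_\Sigma$ let $g^{-1}P\in\LP_\Gamma$ be the down-closure of all $(M_g,h\cdot g)$ with $(M,h)\in P$, where $M_g\seq M$ is the subalgebra generated by $hg[\Gamma^*]$. Both constructions are functorial. A family of maps $\LP_\Sigma\to\LV_\Sigma$, indexed by all alphabets, is \emph{natural} if it commutes with all $g^{-1}$.
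\end{defn}

\begin{theorem}[Theorem C]\label{thm:C}
Let $\CC$ and $\DD$ be predual locally finite varieties, with $\DD$ possibly ordered and $|O|\geq2$. The following are equivalent:
\begin{enumerate}[(1)]
\item $\DD$ is closed and its epimorphisms are surjective.
\item $\LL_\Sigma$ is a lattice isomorphism for every $\Sigma$.
\item $\LL_\Sigma$ is a lattice isomorphism for some $\Sigma$ with $|\Sigma|\geq2$.
\item There is a natural family of bijections $\LP_\Sigma\to\LV_\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Proposition~\ref{prop:suff}, and (2)$\Rightarrow$(3) is trivial. Propositions~\ref{prop:closed}, \ref{prop:pointed} and \ref{prop:es} give (3)$\Rightarrow$(1).

(1)$\Rightarrow$(4). By Lemmas~\ref{lem:finite} and \ref{lem:dual}(d), all morphisms $M_g\to O$ extend to $M$. So $\Lang(M_g,h\cdot g)=g^{-1}\Lang(M,h)$, and the isomorphisms $\LL_\Sigma$ are natural.

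(4)$\Rightarrow$(2). Let $u,v\in\Sigma^*$. Say that $V\in\LV_\Sigma$ \emph{satisfies} $u=v$ if $L(u)=L(v)$ for all $L\in V$, and that $P\in\LP_\Sigma$ does so if $h(u)=h(v)$ for all $(M,h)\in P$. Define $g\colon\{a,b\}^*\to\Sigma^*$ by $a\mapsto u$ and $b\mapsto v$. Let $d\colon\{a,b\}^*\to\{a\}^*$ send both letters to $a$, and let $j\colon\{a\}^*\to\{a,b\}^*$ be the inclusion. For $Z$ in $\LV_\Sigma$ or in $\LP_\Sigma$ we claim that
\[Z\text{ satisfies }u=v\quad\Longleftrightarrow\quad g^{-1}Z\text{ lies in the image of }d^{-1}.\]
If $Z$ satisfies $u=v$, it satisfies $xuy=xvy$ for all words $x,y$. Hence $g^{-1}Z=(gjd)^{-1}Z=d^{-1}((gj)^{-1}Z)$. Conversely, everything in the image of $d^{-1}$ satisfies $a=b$, and if $g^{-1}Z$ satisfies $a=b$, then $Z$ satisfies $u=v$.

So a natural family of bijections preserves and reflects satisfaction. Let $\sim$ be a congruence of finite index on $\Sigma^*$. Only finitely many local varieties satisfy all equations $u=v$ with $u\sim v$, and by (4) equally many local pseudovarieties do. The injective map $\LL_\Sigma$ sends the latter into the former, hence onto them. Every finite local variety satisfies the equations of some such congruence, so it lies in the image of $\LL_\Sigma$ and has the form $\Lang(M,h)$. Lemma~\ref{lem:embed} now gives (2).\qed
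\end{proof}

\section{Two Outputs}

We now classify the predual pairs with $O=\{0,1\}$. We do so up to term equivalence, exchange of $0$ and $1$, and reversal of all orders in $\DD$. We also forget an order that is always discrete or is always the order of a given semilattice operation. None of these changes affects (H1), (H2) or the lattices in \eqref{eq:main}.

Below, $\BA$, $\BR$, $\DL$ and $\JSL$ denote boolean algebras, non-unital boolean rings, distributive lattices and join-semilattices. The subscripts $0$ and $1$ indicate constants for a least and a greatest element, and $\Set_*$ denotes pointed sets.

\begin{proposition}\label{prop:twelve}
There are exactly twelve predual pairs with $|O|=2$. The variety $\DD$ is closed in the following eight:
\begin{center}\upshape\small
\begin{tabular}{|llll|}
\hline
$\CC$&$\DD$&operations on languages\ \ &$\DD$-monoids\\
\hline
$\BA$&$\Set$&all boolean operations&monoids\\
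$\BR$&$\Set_*$&$\emptyset,\ \cup,\ \cap,\ \setminus$&monoids with zero\\
$\DL_{01}$&$\Pos$&$\emptyset,\ \Sigma^*,\ \cup,\ \cap$&ordered monoids\\
$\DL_0$&$\Pos_0$&$\emptyset,\ \cup,\ \cap$&the same, with absorbing bottom\\
$\JSL_{01}$&$\JSL$&$\emptyset,\ \Sigma^*,\ \cup$&semilattice-ordered monoids\\
$\JSL_1$&$\JSL_1$&$\Sigma^*,\ \cup$&the same, with absorbing top\\
$\JSL_0$&$\JSL_0$&$\emptyset,\ \cup$&idempotent semirings\\
$\Vect$\ \ &$\Vect$\ \ &$\emptyset$, symmetric difference\ \ &$\mathbb{Z}_2$-algebras\\
\hline
\end{tabular}
\end{center}
It is not closed in the other four:
\[(\CC,\DD)=(\Set,\BA),\quad(\Set_*,\BR),\quad(\DL,\Pos_{01}),\quad(\JSL,\JSL_{01}).\]
\end{proposition}

\begin{proof}
The twelve pairs are predual, via the functors of morphisms into $\{0,1\}$, by the finite parts of Stone, Priestley, semilattice and vector space duality and their variants with or without constants \cite[Chapter 4]{cd98}. The empty algebra, where present, is dual to the one-element algebra. Closedness is read off from the operations by Remark~\ref{rem:closed}.

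Conversely, let a predual pair be given, and let $\Clo\,\CC$ and $\Clo\,\DD$ be its clones of term operations on $O$. Since $O$ generates both varieties, the pair is determined by these clones and the order of $O$. By Lemma~\ref{lem:dual}(c), $\Clo\,\DD$ consists of all operations commuting with $\Clo\,\CC$, and $\Clo\,\CC$ consists of all monotone operations commuting with $\Clo\,\DD$. In particular, a constant $c$, of any arity, lies in one clone iff $\{c\}$ is a subalgebra for the other. We need one observation.

\smallskip\noindent$(*)$ \emph{Suppose that one of the clones consists of $\mathbb{Z}_2$-affine operations, and that $O$ is discrete if this clone is $\Clo\,\DD$. Then $O$ has a one-element subalgebra for that clone.}

\smallskip\noindent Indeed, the kernel of $(x,y)\mapsto x+y$ is a congruence of $O^2$. The quotient has two elements, and the class of the diagonal is idempotent. Take its image under a morphism into $O$.

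\smallskip\noindent\emph{Case 1: $\Clo\,\DD$ is essentially unary.}
If $O$ is discrete, $(*)$ excludes negation and allows at most one constant. So $\DD$ is $\Set$ or $\Set_*$. If $O$ is a chain, monotonicity excludes negation, so $\DD$ is $\Pos$, $\Pos_0$ or $\Pos_{01}$. In each case $\DD$ and $O$ determine $\CC$.

\smallskip\noindent\emph{Case 2: $\Clo\,\CC$ is essentially unary.}
By $(*)$, $\CC$ is $\Set$ or $\Set_*$. Then $\Clo\,\DD$ contains $x+y+z$, so $O$ is discrete, and $\DD$ is $\BA$ or $\BR$.

\smallskip\noindent\emph{Case 3: neither clone is essentially unary.}
By Remark~\ref{rem:post}, we may assume that both clones contain $\vee$, or that both contain $x+y+z$.

An operation commuting with $\vee$ is constant or a join of variables. So in the first case $\Clo\,\DD$ is generated by $\vee$ and a set of constants. The order of $O$ is discrete, or it is the semilattice order up to reversal. This gives the four semilattice pairs.

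In the second case $O$ is discrete and both clones are affine. By $(*)$ each contains a constant. These two constants commute, so they are equal, say to $0$. Both clones then consist of exactly the linear maps, and $\CC=\DD=\Vect$.\qed
\end{proof}

\begin{theorem}[Theorem A]
Let $\CC$ and $\DD$ be predual with $|O|=2$, and let $\Sigma\neq\emptyset$. If $\DD$ is closed, then its epimorphisms are surjective and $\LL_\Sigma$ is a lattice isomorphism. If $\DD$ is not closed, then $\LP_\Sigma$ is finite and $\LV_\Sigma$ is infinite.
\end{theorem}

\begin{proof}
Let $\DD$ be one of the eight closed varieties, let $A\seq B$ be finite algebras, and let $b\in B\setminus A$. By Lemma~\ref{lem:finite} and Proposition~\ref{prop:suff}, it suffices to find two distinct morphisms $B\to O$ that agree on $A$.

For vector spaces this is clear. For $\Set$, $\Set_*$, $\Pos$ and $\Pos_0$, take the characteristic functions of $\{x:x\geq b\}$ and $\{x:x>b\}$. For the three semilattice varieties, take the maps with zero sets
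\[\{x:x\leq b\}\quad\text{and}\quad\{x:x\leq a\leq b\text{ for some }a\in A\}.\]
Both preserve joins. They preserve the constant, if there is one, because it lies in $A$. They agree on $A$ and differ at $b$.

Now let $\DD$ be one of the other four varieties. There are infinitely many regular languages, each contained in a finite local variety, so $\LV_\Sigma$ is infinite. Let $(M,\circ,i)$ be a finite $\DD$-monoid. If $\DD$ is $\BA$, $\Pos_{01}$ or $\JSL_{01}$, translations preserve both constants. Hence $0=0\circ1=1$, and $M$ is trivial.

Finally, let $\DD=\BR$. The nonzero morphisms $M\to O$ are the characteristic functions $\chi_\alpha$ of the sets $\{x:x\geq\alpha\}$, for atoms $\alpha$. Fix one of them, $\chi$. Suppose that $\chi(\alpha\circ\beta)=\chi(\alpha'\circ\beta')=1$ for atoms $\alpha,\alpha',\beta,\beta'$. The morphism $y\mapsto\chi((\alpha\vee\alpha')\circ y)$ is $1$ at both $\beta$ and $\beta'$, so $\beta=\beta'$. Symmetrically $\alpha=\alpha'$. Therefore $\chi(x\circ y)=\chi_\alpha(x)\wedge\chi_\beta(y)$ for a single pair of atoms. Substituting $i$ for $y$, and then for $x$, gives $\chi_\alpha=\chi=\chi_\beta$. As $\chi$ was arbitrary, $x\circ y=x\wedge y$. So a finite $\Sigma$-generated $\DD$-monoid is generated as a boolean ring by $|\Sigma|+1$ elements, and there are only finitely many of them.\qed
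\end{proof}

In particular, the assumption on epimorphisms can also be deleted from the non-local Eilenberg theorem for languages in \cite{ammu15}.

\section{Three Outputs}

We finally construct a closed predual pair that violates (H2). In this section ``semilattice'' means meet-semilattice with a least element $0$, morphisms preserve $\wedge$ and $0$, and $2$ is the chain $0<1$.

\begin{defn}
For semilattices $X$ and $Y$, equip $X\times Y$ with the constant $0=(0,0)$ and the operations
\begin{align*}
p(x,y)&=(x,0),&(x,y)\sqcap_1(x',y')&=(x\wedge x',y),\\
q(x,y)&=(0,y),&(x,y)\sqcap_2(x',y')&=(x,y\wedge y').
\end{align*}
Let $\EE$ be the class of algebras that embed into such a product.
\end{defn}

Given a subalgebra $U\seq X\times Y$, we may replace $X$ and $Y$ by the projections of $U$. Then $U$ is a down-set containing the \emph{axes} $X\times\{0\}$ and $\{0\}\times Y$. Conversely, every such down-set is a subalgebra. So the algebras of $\EE$ can be described as triples $(X,Y,U)$ of this kind.

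A morphism commutes with $p$ and $q$ and is thus determined by its restrictions to the axes. It follows that the morphisms $(X,Y,U)\to(X',Y',U')$ are precisely the pairs of semilattice morphisms $f\colon X\to X'$ and $g\colon Y\to Y'$ with $(f\times g)[U]\seq U'$.

\begin{proposition}\label{prop:exotic}
$\EE$ is a closed, locally finite, self-predual variety. Its output algebra is $O=\{(0,0),(1,0),(0,1)\}$, and the inclusion $O\seq2\times2$ is a non-surjective epimorphism.
\end{proposition}

\begin{proof}
Clearly $\EE$ is closed under subalgebras and products, and its finitely generated algebras are finite. Let $\theta$ be a congruence of $(X,Y,U)$. It restricts to semilattice congruences $\theta_X$ and $\theta_Y$ on the axes. We claim that for $u=(x,y)$ and $u'=(x',y')$ in $U$,
\[u\mathrel\theta u'\quad\Longleftrightarrow\quad x\mathrel{\theta_X}x'\text{ and }y\mathrel{\theta_Y}y'.\]
For the forward direction apply $p$ and $q$. For the converse,
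\[u=(u\sqcap_1(x,0))\sqcap_2(0,y)\ \mathrel\theta\ (u\sqcap_1(x',0))\sqcap_2(0,y')=(x\wedge x',y\wedge y'),\]
and symmetrically $u'$ is congruent to the same element. So $U/\theta$ embeds into $X/\theta_X\times Y/\theta_Y$, and $\EE$ is a variety. In each coordinate its operations are term operations of semilattices. These commute, so $\EE$ is closed.

For a finite semilattice $X$, let $X^\circ$ be the semilattice of morphisms $X\to2$. Its nonzero elements are the characteristic functions $\chi_x$ of the sets $\{x':x'\geq x\}$, for $x\neq0$. Thus $|X^\circ|=|X|$, and the injective evaluation morphism $X\to X^{\circ\circ}$ is an isomorphism. Define the dual of a finite triple $(X,Y,U)$ to be $(X^\circ,Y^\circ,U^\perp)$, where
\[U^\perp=\{(\chi,\eta):\chi(x)\wedge\eta(y)=0\text{ for all }(x,y)\in U\}.\]
This is a down-set containing the axes. If $f\times g$ maps $U$ into $U'$, then $f^\circ\times g^\circ$ maps $U'^\perp$ into $U^\perp$, so we have a contravariant functor.

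Clearly $U\seq U^{\perp\perp}$. If $(x,y)\notin U$, then $x,y\neq0$, and $(\chi_x,\chi_y)\in U^\perp$ because $U$ is a down-set. Hence $(x,y)\notin U^{\perp\perp}$. So $U^{\perp\perp}=U$, and the functor is a self-duality of $\EE_f$.

By the description of morphisms, the free algebra on one generator is $2\times2$, generated by $(1,1)$. Its dual is the stated algebra $O$, and $U^\perp$ is $\EE(U,O)$ with the pointwise operations. Since $O$ contains the axes of $2\times2$, it is an epic subalgebra.\qed
\end{proof}

Take $\CC=\DD=\EE$. A regular language $\Sigma^*\to O$ is a pair $(K,L)$ of disjoint regular subsets of $\Sigma^*$. A local variety is a set of such pairs that contains $(\emptyset,\emptyset)$, is closed under derivatives, and contains with $(K,L)$ and $(K',L')$ also $(K\cap K',L)$ and $(K,L\cap L')$. By Theorem~\ref{thm:C} there is no natural correspondence with local pseudovarieties. In fact there is no isomorphism at all.

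\begin{theorem}[Theorem B]
For $\CC=\DD=\EE$ and $|\Sigma|\geq2$, the lattices $\LV_\Sigma$ and $\LP_\Sigma$ are not isomorphic.
\end{theorem}

\begin{proof}
We show that the top element is the join of two smaller elements in $\LP_\Sigma$, but not in $\LV_\Sigma$.

In an $\EE$-monoid $M$ we have $p(xy)=p(x)y=xp(y)$, and likewise for $q$. So the kernels of the endomorphisms $p$ and $q$ are congruences of the $\EE$-monoid. Their intersection is equality. Thus $M$ is the subdirect product of a quotient satisfying $q(x)=0$ and a quotient satisfying $p(x)=0$. These two identities therefore define local pseudovarieties whose join is the top element. Neither contains the $\EE$-monoid $2\times2$ with componentwise meet as multiplication and all letters sent to $(1,1)$.

Now write $K^c=\Sigma^*\setminus K$. The pairs $(K,K^c)$ generate $\Reg_\Sigma$, since
\[(K,L)=(K,K^c)\sqcap_2(L^c,L)\qquad\text{whenever }K\cap L=\emptyset.\]
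Let $V_1$ and $V_2$ be proper local varieties, and choose regular $K_i$ with $(K_i,K_i^c)\notin V_i$. For distinct letters $a,b$ put $K=aK_1\cup bK_2$. Both pairs $(K_i,K_i^c)$ are derivatives of $(K,K^c)$, so $(K,K^c)\notin V_1\cup V_2$.

The pairs in $\Reg_\Sigma$ that are contained componentwise in a member of $V_1\cup V_2$ form a local variety containing $V_1$ and $V_2$. It omits $(K,K^c)$, because this pair is maximal among disjoint pairs. Hence $V_1\vee V_2\neq\Reg_\Sigma$.\qed
\end{proof}

\begin{rem}\label{rem:epi}
One might try to repair the recognition map by letting $\Sigma$-generated $\EE$-monoids be given by epimorphisms instead of surjections. This does not help. Let $a,b\in\Sigma$ be distinct. The local variety $V$ generated by $(\{aa\},\{bb\})$ consists of this pair and of pairs with an empty component. We show that $V\neq\{f\cdot h:f\in M\du\}$ for \emph{every} monoid morphism $h$ from $\Sigma^*$ into a finite $\EE$-monoid $M=(X,Y,U)$.

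Suppose that equality holds, and write $h=(h_1,h_2)$. Since $U^{\perp\perp}=U$, we have $(h_1(u),h_2(v))\in U$ iff no $(K,L)\in V$ has $u\in K$ and $v\in L$. So $m=(h_1(a),h_2(b))$ lies in $U$, while $(h_1(aa),h_2(bb))$ does not. But $p(xy)=p(p(x)y)=p(x)p(y)$, and likewise for $q$. Hence $(h_1(aa),h_2(bb))=m^2\in U$, a contradiction.
\end{rem}

\section{Conclusions and Future Work}

For predual locally finite varieties, a natural local Eilenberg correspondence with $\DD$-monoids exists exactly when $\DD$ is closed and has surjective epimorphisms. With two outputs the second condition follows from the first, and the theorem has eight instances. With three outputs it no longer follows.

Some questions remain open. For $|O|\geq3$, our converse concerns the recognition map and, more generally, natural bijections. We have not shown that unrelated abstract isomorphisms $\LP_\Sigma\cong\LV_\Sigma$, one for each alphabet, force (H1) and (H2). Nor have we proved a general converse for the variant of Definition~\ref{def:mon} that uses epimorphisms, beyond the counterexample in Remark~\ref{rem:epi}. Finally, it would be interesting to classify the closed predual pairs with more than two outputs, and to learn whether every failure of (H2) among them resembles the one in $\EE$.

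\end{document}
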